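\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\lab}[1]{\noindent$[\textrm{#1}]$}
\newcommand{\Attach}{\mathsf{Attach}}

\begin{document}
\title{Subquadratic firing squads on directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We synchronize directed networks of finite automata in subquadratic time. More precisely, we give a deterministic automaton which solves the Firing Squad Synchronization Problem on every strongly connected directed graph of bounded degree in time $(ND)^{2/3}(\log N)^{O(1)}$, where $N$ is the number of vertices and $D$ the diameter. The previous bounds were $O(N^2)$, by Even, Litman and Winkler (1990), and $O(ND)$, by Ostrovsky and Wilkerson (1995). The worst-case exponent thus drops from $2$ to $4/3$, and the time is sublinear in $N$ whenever $D\leq N^{1/2-\varepsilon}$. The same bound holds for broadcast with echo, for counting the vertices, and for building a spanning tree directed towards the root. The automata first rewire a graph of pointers, locally and in parallel, until it has few components. The root then connects these components and checks that no vertex is missing.\\
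{\bf Keywords.} {\em Firing squad, Cellular automata on graphs, Unidirectional networks, Anonymous networks, Termination detection, Wake up and report.}
\end{abstract}

\section{Introduction}

\noindent {\em A problem.} Identical finite automata sit on the vertices of a strongly connected directed graph, and communicate along its edges, in one direction only. One of them, the root, is woken up. All of them must later enter a firing state, simultaneously and for the first time. They know neither the number $N$ of vertices, nor the diameter $D$, and they are too small to hold a name or a counter. Can they fire in less than quadratic time?\\
Three things stand in the way. First, a vertex does not know where its outgoing edges lead. The root can tell it, but a round trip costs up to $2D$ ticks, so we cannot afford one per vertex. Second, a vertex that explores on its own may mistake the signal of a look-alike for the echo of its own signal. Third, the root must find out that every vertex has been reached. Silence is no evidence of this, since some signal may still be travelling down a very long path.

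\noindent {\em Finite memory.} The problem was posed by Myhill for two-way lines \cite{Moore}, and solved there by McCarthy and Minsky \cite{Minsky}. Its study on directed networks goes back to Kobayashi \cite{Kobayashi} and to Nishitani and Honda \cite{NH}. Even, Litman and Winkler \cite{ELW} obtained time $O(N^2)$ in 1990. Ostrovsky and Wilkerson \cite{OW} obtained $O(ND)$ in 1995, which is still quadratic in the worst case. Goldstein and Meyer \cite{GM} then showed that the problem is time-equivalent to `wake up and report', i.e. broadcast with echo, so that both stand at the same bound. That bound is recorded as the best available in \cite{GM,Ipate}, and we know of no later improvement. {\em We prove that time $(ND)^{2/3}(\log N)^{O(1)}$ suffices, in the model of Ostrovsky and Wilkerson (Theorem \ref{th:main}). In particular the answer to the above question is positive.}

\noindent {\em Unbounded memory.} With stronger processors the picture is different. Given identifiers, unbounded memory and unbounded messages, Ipate et al. \cite{Ipate} fire in time $O(D^2)$, by letting all vertices flood the network at once. Di Luna and Viglietta \cite{DV} count anonymous directed networks in a linear number of rounds, even when the edges vary, by exchanging large descriptions of the past. Both methods need each processor to keep track of unboundedly many others. {\em Here a vertex only ever handles a bounded number of signals. Concurrent explorations are kept apart by confining them to disjoint regions, which merge as time goes by (Proposition \ref{prop:merging}).}

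\noindent {\em Borrowed tools.} Paths are found and marked with the snakes of \cite{ELW}. Letting a tree imitate a ring is the ring-of-trees method \cite{Kobayashi,NH}. Our handling of marked loops, and the erasure of a slow flood by a fast signal, follow \cite{GM,Goldstein}. Merging components in doubling stages is Bor\r{u}vka's idea \cite{Boruvka}, and exploring one-way networks by way of directed cycles appears in the work of Afek and Gafni \cite{AG}. Lemma \ref{lem:sieve} adapts the bit-by-bit ruling sets of Awerbuch et al. \cite{AGLP}. Comparing the numbers of messages sent and received is classical in termination detection \cite{Mattern}. We prove all that we need of these. The only result used without proof is the synchronization of a two-way line.

\noindent {\em This paper.} Section \ref{sec:networks} fixes the model. Section \ref{sec:programs} reduces synchronization to the design of a `census', a program which certifies that it is being run by the whole network. The next three sections construct one. Section \ref{sec:skeleton} gives short names to the vertices. Section \ref{sec:basins} uses them to route every vertex towards a sparse set of landmarks. Section \ref{sec:audit} checks the outcome and derives the main theorem. Section \ref{sec:conclusion} sums up, and states what is left open.

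\section{Networks of automata}\label{sec:networks}

\subsection{Networks}

We fix a degree bound $\pi\geq 2$. Implied constants may depend on $\pi$. Logarithms are in base two.

\begin{definition}[Network]
A {\em network} is a strongly connected directed multigraph with a set $V$ of $N\geq 2$ vertices and a distinguished vertex $\rho$, the {\em root}. Every vertex has in-ports and out-ports numbered $1,\ldots,\pi$. Every edge joins an out-port of its tail to an in-port of its head, and no port is used twice. The {\em diameter} $D$ is the largest distance from a vertex to another.
\end{definition}

All vertices run the same deterministic finite automaton. At each {\em tick} it reads one symbol per in-port, changes state, and writes one symbol per out-port. It knows whether it is the root, and which of its ports are wired. The latter assumption is also that of \cite{OW}, see \cite{Goldstein}. A vertex other than the root remains quiescent, writing blanks, until it reads a non-blank symbol.

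\begin{definition}[Firing squad]
An automaton {\em solves the firing squad problem} in time $t(N,D)$ if, on every network, all vertices enter a distinguished firing state for the first time at one and the same tick, no later than $t(N,D)$.
\end{definition}

We use the following classical result \cite{Minsky}: there is a one-dimensional cellular automaton under which a two-way line of $m$ cells, quiescent except at one end, fires simultaneously and for the first time within $O(m)$ steps.

Our automaton starts by flooding a wake-up signal from the root. Every other vertex takes as its {\em parent edge} the edge through which the signal first arrives, ties being broken by in-port number. It records both port numbers of that edge. This defines a breadth-first spanning tree $T$, and the {\em depth} of each vertex. The signal also tells everyone the parity of the time. A vertex does not know its children. It can nevertheless send a signal {\em down $T$}, by writing on all out-ports a symbol that is accepted on parent edges only. Signals have speed $1$ unless otherwise stated. A signal of speed $1/2$ spends twice as long on each edge.

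\subsection{Loops}

\begin{definition}[Loop]
Consider a vertex $c$, a set $F$ of {\em flagged} vertices, and two sets of edges $E_0,E_1$. A {\em loop} from $c$ consists of a walk in $E_0$ from $c$ to some $u\in F$, the {\em outbound part}, followed by a non-empty walk in $E_1$ from $u$ to $c$, the {\em return part}. We call $u$ the {\em turning vertex}. A loop of length $\lambda$ has {\em positions} $0,\ldots,\lambda$. It is {\em marked} if each position but the last knows the edge to the next.
\end{definition}

By default $E_0$ and $E_1$ contain all edges. Otherwise, membership in each of them will be known either to the tails or to the heads.

\begin{lemma}[Search, after \cite{ELW}]\label{lem:search}
There is a finite-state rule which, when launched by $c$, marks a shortest loop from $c$ and notifies $c$ after exactly $3\lambda$ ticks, where $\lambda$ is the length of this loop. If there is no loop, $c$ is never notified. The rule spreads from $c$ along $E_0\cup E_1$ only, at speed at most $1$.
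\end{lemma}

\begin{proof}
Every vertex $v$ simulates two nodes $(v,0)$ and $(v,1)$. An edge $uv\in E_i$ gives an arc from $(u,i)$ to $(v,i)$. An edge $uv\in E_1$ with $u\in F$ also gives an arc from $(u,0)$ to $(v,1)$. Loops are the walks from $(c,0)$ to $(c,1)$. The arcs leaving a node are labelled by distinct letters of a finite alphabet.

\lab{Growing} The node $(c,0)$ writes on each of its arcs the label of that arc, then $\#$. Every other node listens only to the first arc on which it hears something, ties being broken in a fixed order. Except for $(c,1)$, it copies what it hears to each of its own arcs, inserting the label of that arc just before $\#$. By induction, a node at distance $j$ receives the labels of a shortest path at ticks $j,\ldots,2j-1$, and $\#$ at tick $2j$.

\lab{Marking} The node $(c,1)$ hands what it receives over to $(c,0)$, on a second track. A node receiving a word on this track stores the first letter, and forwards the rest along the arc which that letter designates. A shortest path visits each node at most once, so one letter per node suffices. The symbol $\#$ is back at $c$ at tick $3\lambda$.\qed
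\end{proof}

\section{Programs}\label{sec:programs}

\subsection{Censuses}

It is easier to design algorithms when an outside clock dictates the same instruction to all vertices. We can provide such a clock down to some depth, without knowing whether that depth covers the network.

\begin{definition}[Program]
Let $\ell\geq 1$. The vertices of depth less than $\ell$ are {\em active}, and their set is written $A$. Each of them holds a register, with values in a fixed finite set. An {\em instruction} computes a new value for the register of $v$ from:
\begin{itemize}
\item its old value, the wired ports of $v$, its parent edge, and whether $v=\rho$;
\item for each in-port of $v$ whose edge has an active tail, the register of that tail and the out-port which the edge leaves from.
\end{itemize}
A {\em step} applies one instruction at all active vertices simultaneously. A {\em program} is a word over a fixed finite set of instructions, the first of which clears the registers. It {\em accepts} if a designated flag is set at the root after its last step.
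\end{definition}

Whatever is sent to an inactive vertex is lost. The sequence of instructions does not depend on the network. On the other hand a program can count. It can run a finite-state rule for a prescribed number of steps, erase a track everywhere at once, or dictate the bits of a number. For instance, a {\em search with bound $b$} runs Lemma \ref{lem:search} for $3b$ steps after the launch, and then erases the signals in transit. It {\em succeeds}, i.e. notifies $c$, exactly when there is a loop of length at most $b$ within $A$. Any further action on the loop is triggered by a token which $c$ sends out in case of success only.

\begin{definition}[Census]
Consider a family of programs $P(n,d)$, indexed by the powers of two $n\geq d\geq 2$. A run of $P(n,d)$ is {\em nominal} if $A=V$, $N\leq n$ and $D\leq d$. The family is a {\em census} if it has the following three properties.
\begin{itemize}
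\item[(i)] {\em Soundness.} If a run accepts, then $A=V$.
\item[(ii)] {\em Completeness.} Every nominal run accepts.
\item[(iii)] {\em Uniformity.} Some Turing machine, given $n$ and $d$ in binary, prints the instructions of $P(n,d)$ in order, using space $O(\log n)$, and time $(\log n)^{O(1)}$ per instruction.
\end{itemize}
\end{definition}

\subsection{A census suffices}

\begin{proposition}[Reduction]\label{prop:reduction}
If there is a census in which $P(n,d)$ has length $(nd)^{2/3}(\log n)^{O(1)}$, then the firing squad problem can be solved in time $(ND)^{2/3}(\log N)^{O(1)}$.
\end{proposition}

\begin{proof}
The automaton works in epochs. Each epoch begins with a marked loop from $\rho$, of some length $\lambda\leq 2D$. The first loop comes from Lemma \ref{lem:search}, with all vertices but $\rho$ flagged. Put $\ell=2\lambda$.

\lab{Active vertices} The root sends one token down $T$ at speed $1/2$. It sends another twice round the loop and then down $T$, at speed $1$. They reach depth $i$ at times $2i$ and $\ell+i$. Hence the slow token comes first exactly at the vertices of $A$. The two meet at the vertices of depth $\ell$, which become flagged, and vanish there. After four laps of the loop, the root starts two tasks concurrently.

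\lab{First task: a longer loop} The root launches Lemma \ref{lem:search} on the whole network, at half speed. If $A=V$, nothing is flagged and the root is never notified. Otherwise it obtains a loop of length $\lambda'$, with $2\lambda<\lambda'\leq 2D$, after $\tau=6\lambda'$ ticks.

In that case it sends an erasing signal down $T$. A vertex receiving it forgets the current epoch, except for the new loop, and ignores both tasks until it is re-enabled. Depth grows by at most one along an edge, so a vertex which has not been erased never reads from one that has. Counting from the launch, the search reaches depth $i$ no earlier than $2i$, and the erasing signal reaches it at $\tau+i$. So the search never goes beyond depth $\tau$. The rest of the epoch is confined to depths at most $\ell<\tau$. Hence after seven laps of the new loop no trace of the two tasks remains. The root then sends a re-enabling signal down $T$, which no later signal can overtake, and begins the next epoch.

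\lab{Second task: a line} Two laps of the loop form a one-way ring of $\ell$ cells, with cell $0$ at the root. Such a ring simulates any two-way cellular automaton $g$. At even ticks cell $i$ stores the pair of states $(a_{i-1},a_i)$, and at odd ticks it computes $g(a_{i-2},a_{i-1},a_i)$. The simulated configuration merely drifts round the ring. A mark on the simulated cell that starts at the root cuts it into a line of $\ell$ cells, initially quiescent except at that end.

Every active vertex other than $\rho$ also runs the rule of the ring, from the quiescent state, with its parent as predecessor. The root shows the state of cell $0$ to its children. By induction on time, a vertex of depth $i<\ell$ is always in the same state as cell $i$. Thus a symbol displayed simultaneously by all cells of the line is displayed simultaneously by all of $A$.

\lab{Second task: the clock} The line enumerates the pairs $(n,d)$ by non-decreasing product. Let $\gamma=2+2\lceil\log\pi\rceil$ and $b=\lceil\log(nd)/\gamma\rceil$. If $b>\ell$ the enumeration stops. Otherwise the line covers itself with intervals of exactly $b$ cells: consecutive ones on a first track, and one more, ending at the last cell, on a second track. It copies $n$ and $d$ into each, and starts all intervals together by synchronizing itself. This takes time $\ell\, b^{O(1)}$.

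Each interval runs the machine of condition (iii), which fits in $b$ cells over a large enough alphabet. Whenever an instruction is printed, the interval writes it in all of its cells, and synchronizes in order to display it. All intervals behave identically. Hence every instruction is displayed simultaneously throughout $A$, where it is applied. A step costs $(\log n)^{O(1)}$ ticks. If a program accepts, the root starts one last synchronization of the line, and the active vertices fire with it.

\lab{Correctness and time} By soundness, no vertex fires in an epoch with $A\neq V$. Such an epoch lasts $O(\lambda')$ ticks. The lengths of the loops at least double and never exceed $2D$, so an epoch with $A=V$ begins within time $O(D)$. It is never interrupted. There is a pair $(n,d)$ with $N\leq n$, $D\leq d$ and $nd\leq 4ND$. Since $N\leq\pi^\ell$ we have $\log(4ND)\leq\gamma\ell$, so the enumeration does not stop before this pair. By completeness, its program accepts if no earlier one does. Until then $O(\log^2N)$ programs are run, each in time $(\ell+(ND)^{2/3})(\log N)^{O(1)}$. Finally $\ell\leq 4D\leq 4(ND)^{2/3}$.\qed
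\end{proof}

It remains to construct a census. Given $n$ and $d$, let
$$w=\log n+\lceil\log\pi\rceil+1,$$
let $s$ be the least power of two such that $s\geq w$ and $s^3\geq nd$, and let $M=2sw$. Then $s=\Theta((nd)^{1/3})$. In particular both $nd/s$ and $d$ are $O(s^2)$.

\section{Skeleton and names}\label{sec:skeleton}

\subsection{Skeleton}

The root can afford $O(n/s+1)$ round trips. Each of them teaches the way to the root to a whole path. Write $\delta(v)$ for the distance from $v$ to $\rho$ within $A$.

\begin{definition}[Skeleton]
A {\em skeleton} is given by:
\begin{itemize}
\item a marked set $K\subseteq A$ containing $\rho$, on which $\delta$ is finite;
\item for each $v\in K\setminus\{\rho\}$, a marked edge to some $q(v)\in K$ with $\delta(q(v))=\delta(v)-1$;
\item a mark on exactly those $v\in K$ for which $M$ divides $\delta(v)$, called {\em stations};
\item a marked loop from $\rho$, the {\em trunk}, whose length $\Lambda$ satisfies $\delta(v)\leq\Lambda\leq 2d$ for all $v\in K$.
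\end{itemize}
\end{definition}

The program starts with $K=\{\rho\}$. It obtains a trunk by a search from $\rho$ with bound $2d$, all other vertices being flagged. If this fails the run is rejected, meaning that the root will not set its accepting flag. This does not happen in a nominal run.

\begin{lemma}[Attaching]\label{lem:attach}
Let $F\subseteq A\setminus\{\rho\}$ be flagged. There is a procedure $\Attach(F)$, of $O(d)$ steps, which in any run either fails and leaves the skeleton unchanged, or extends it to a skeleton containing some $u\in F$, and notifies $u$. In a nominal run it fails only if $F$ is empty.
\end{lemma}

\begin{proof}
Search from $\rho$ with bound $2d$. In a nominal run this succeeds if $F\neq\emptyset$. Suppose that it yields a loop of length $\lambda$, with turning vertex $u$.

\lab{Edges} The return part is a shortest path from $u$ to $\rho$ within $A$. So its vertex at position $j$ of the loop has $\delta=\lambda-j$. A token goes round the loop, notifies $u$, adds the return part to $K$, and sets $q$ along it.

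\lab{Stations} A token of speed $1$ leaves $\rho$ at time $0$ for two laps. Tokens of speed $1/2$ leave $\rho$ at times $0,M,2M,\ldots$ for one lap. On its second lap the fast token is at position $j$ at time $\lambda+j$. The slow ones are there at times $kM+2j$. They meet exactly when $M$ divides $\lambda-j$, which marks the stations of the return part.

\lab{Trunk} The root races one token round the trunk against another round the new loop. The longer loop becomes the trunk, and the other is erased.\qed
\end{proof}

The skeleton is only ever modified by $\Attach$.

\subsection{Names}

A vertex is identified by the ports along its branch of $T$, but this word may have length $D$. In order to shorten it we number a few vertices, the {\em anchors}. Initially $\rho$ is the only anchor. If $s>d$ nothing more is done. Otherwise a signal sent down $T$ for $d$ steps marks the vertices whose depth is a multiple of $s$, which we call {\em eligible}. Then for $r=1,\ldots,\lceil n/s\rceil$:
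\begin{enumerate}
\item Every eligible vertex which is not an anchor sends a signal down $T$, flagging its descendants at distance exactly $s$.
\item The root searches with bound $2d$, where $E_0$ is the set of edges of $T$. On success, a token follows the outbound part to its first eligible vertex $a$ that is not an anchor.
\item $\Attach(\{a\})$ is run. On success $a$ becomes an anchor and, for $0\leq i<w$, the descendants of $a$ at distance $i$ store the $i$-th bit of $r$.
\end{enumerate}
Note that $r<2^w$. A vertex stores at most one such bit, because $w\leq s$. Since $s\leq d$, each round takes $O(d)$ steps, and the total is $O(s^2)$. {\em In any run, all anchors belong to $K$.}

\begin{definition}[Level, name]
The {\em level} of an active vertex is its distance in $T$ from the nearest anchor among its ancestors, itself included. Its {\em letter} consists of the out-port number of its parent edge (a special symbol for $\rho$), whether it is an anchor, and its stored bit if any. Its {\em name} is the word formed by its own letter and those of its $2s-1$ nearest proper ancestors, padded to length $2s$ if there are fewer.
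\end{definition}

No vertex can store its name. But if the letters are copied to a scratch track, which is then shifted down $T$ at each step, every vertex sees its name go by, one letter per step. In a fixed binary encoding, names have $\kappa=O(s)$ bits.

\begin{lemma}[Names are distinct]\label{lem:names}
In a nominal run every vertex has level less than $2s$, and distinct vertices have distinct names.
\end{lemma}

\begin{proof}
If $v$ has depth less than $2s$, then its level is less than $2s$, and its name spells the whole branch from $\rho$ to $v$, which determines $v$. This covers the case $s>d$.

Suppose $s\leq d$. Call an eligible vertex {\em tall} if it has a descendant at distance $s$. The tall vertices start disjoint paths of $s$ vertices, so there are at most $N/s$ of them. As long as one of them is not an anchor, some vertex is flagged and the round succeeds. The chosen vertex $a$ lies at least $s$ edges above the turning vertex, so it is tall. Hence in the end all tall vertices are anchors.

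Let $v$ have depth at least $2s$. It has an eligible ancestor $a\neq\rho$ at some distance $j$ with $s\leq j<2s$. This ancestor is tall, hence an anchor, which bounds the level. Let $v'$ have the same name as $v$. Its $j$-th ancestor $a'$ is an anchor other than $\rho$. The same $w$ bits are stored from $a'$ towards $v'$ as from $a$ towards $v$. So $a$ and $a'$ were chosen in the same round, i.e. $a'=a$. The same out-ports lead from $a$ to $v$ and to $v'$, so $v'=v$.\qed
\end{proof}

\section{Basins}\label{sec:basins}

Every active vertex $v$ now keeps a {\em pointer}, which is one of its outgoing edges, initially the one with the lowest out-port. We write $p(v)$ for its head. {\em The statements of this section concern nominal runs only.} In other runs the same instructions are applied, with clashes between signals resolved in any fixed manner. They may then produce useless pointers, but they leave the anchors unchanged and the skeleton valid.

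\begin{definition}[Basin, core]
A {\em basin} is a weakly connected component of the graph of pointers. It is {\em small} if it has at most $s$ vertices. The {\em core} is the set $C=p^s(V)$.
\end{definition}

A basin contains exactly one cycle of pointers, to which all of its vertices lead. The core is computed in $s$ steps, by moving marks along the pointers. It contains all cycles, and $p(C)\subseteq C$. Within a small basin it coincides with the cycle.

\subsection{Leaders}

Electing a leader on a cycle will be slow, whereas checking that a leader is alone will be fast.

\begin{lemma}[Sieve]\label{lem:sieve}
In $O(s^2)$ steps one can mark a set $S\subseteq C$ such that:
\begin{itemize}
\item[(i)] if $u,v\in S$ and $v=p^j(u)$ with $j\leq s$, then $u=v$;
\item[(ii)] every vertex of $C$ is of the form $p^j(u)$, with $u\in S$ and $j\leq 2\kappa s$.
\end{itemize}
In particular a small basin contains exactly one vertex of $S$, which lies on its cycle.
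\end{lemma}

\begin{proof}
Start from $S=C$. For each of the $\kappa$ bit positions, and for $\beta=0$ then $\beta=1$, make one pass. The vertices of $S$ whose name has the bit $\beta$ at this position send a signal along the pointers for $s$ steps. It removes from $S$ the vertices with bit $1-\beta$ that it meets.

If distinct vertices $u,v$ violated (i), their names would differ at some position, where $u$ would have removed $v$. As for (ii), a vertex removed in some pass lies at most $s$ pointers after a vertex which survives that pass, and there are $2\kappa$ passes.\qed
\end{proof}

A leader would like to send its name round the cycle, and compare the echo with the original. But it cannot delay the original by the unknown length of the cycle. We compare two echoes instead, one of which travels twice as far and twice as fast as the other.

\begin{lemma}[Uniqueness test]\label{lem:test}
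Let an arbitrary set of vertices be marked as {\em leaders}. There is a test of $O(s)$ steps such that:
\begin{itemize}
\item[(i)] in each basin at most one leader passes, and it lies on the cycle;
\item[(ii)] a leader that is the only one on the cycle of a small basin passes.
\end{itemize}
\end{lemma}

\begin{proof}
Recompute $C$. Every vertex of $C$ selects one incoming pointer with tail in $C$, if there is any. The selected pointers form disjoint paths and cycles. They carry three tracks: a slow one of speed $1/2$, and two fast ones of speed $1$.

All leaders simultaneously emit their names, with the first and last letters marked, on the slow track and on the first fast track. A leader transfers to the second fast track what it receives on the first. It absorbs what it receives on the two other tracks. The remaining vertices just forward all three tracks. A leader passes if, within $4s$ steps, it absorbs two complete and equal names, corresponding letters arriving at the same step.

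\lab{(i)} Suppose that $c$ passes. The slow name comes from the leader $a$ that precedes $c$ along the selected pointers. The fast name comes from the leader $a'$ that precedes $a$. By Lemma \ref{lem:names}, $a'=a$. So $a$ lies on a cycle which carries no other leader, and $c=a$. A basin has only one cycle.

\lab{(ii)} In a small basin the selected pointers are exactly those of the cycle. If it has length $m\leq s$, both copies of the name come back with the same delay $2m$.\qed
\end{proof}

\subsection{Merging}

An edge is {\em tried} if it is, or has been, a pointer. This is recorded at its tail. A {\em round} consists of the following.
\begin{enumerate}
\item The uniqueness test is run, and the leaders that do not pass resign.
\item Every remaining leader $c$ searches with bound $2s$. Both $E_0$ and $E_1$ are the set of tried edges. The flagged vertices are those with an untried outgoing edge.
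\item On success, a token follows the outbound part from $c$ to the turning vertex $u$, and makes its edges the pointers of their tails. Then $u$ takes an untried edge as its pointer, and replaces $c$ as a leader.
\end{enumerate}
A {\em stage} makes the set $S$ of Lemma \ref{lem:sieve} the set of leaders, and then runs $\pi s$ rounds. It takes $O(s^2)$ steps. The program runs $\log s$ stages.

\begin{proposition}[Few basins]\label{prop:merging}
After these stages there are at most $N/s+1$ basins.
\end{proposition}

\begin{proof}
\lab{Confinement} We show by induction that each tried edge has both ends in one basin, and that basins change only by merging. Initially the tried edges are the pointers. Suppose the first property holds before a round. Then each search stays within the basin of its leader. By Lemma \ref{lem:test}(i) there is at most one search per basin, so the searches do not interfere.

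Consider a basin $Z$ whose leader $c$ succeeds. The outbound part is a simple path in $Z$ from $c$ to $u$. Since $c$ was on the cycle, every vertex of $Z$ used to lead to $c$. It now leads to this path through unchanged pointers, and then along the path to $u$. Hence $Z$ remains connected, wherever $u$ now points. In the other basins no pointer changes. So every new basin is a union of old ones. The newly tried edges are pointers, so they too have both ends in one basin.

\lab{Progress} Let $Z\neq V$ be a small basin at the beginning of a stage. Suppose that it merges with no other during the stage. We claim that before each round $Z$ has exactly one leader $c$, lying on its cycle. At first this holds by Lemma \ref{lem:sieve}. When it holds, $c$ passes the test by Lemma \ref{lem:test}(ii).

The vertices reachable from $c$ through tried edges form a subset of $Z\neq V$. By strong connectivity some edge leaves this subset, and that edge is untried. Its tail is reached from $c$ through fewer than $s$ tried edges, and leads back to $c$ through a non-empty walk of at most $s$ pointers. So the search succeeds. The new pointer of the turning vertex $u$ ends in $Z$, since no merge occurs. As all of $Z$ leads to $u$, the new leader $u$ lies on the cycle. This proves the claim.

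Thus each of the $\pi s$ rounds tries a new edge with tail in $Z$. But there are at most $\pi s$ edges with tail in $Z$, and some were tried beforehand. This contradiction shows that $Z$ does merge.

\lab{Doubling} After a stage, a basin other than $V$ is therefore either not small, or the union of at least two former basins. By induction, after $j\leq\log s$ stages every basin other than $V$ has at least $2^j$ vertices. Take $j=\log s$.\qed
\end{proof}

\subsection{Landmarks}

The pointers will not change any more. There are few basins, but they may be very deep, so we cut them up.

\begin{lemma}[Landmarks]\label{lem:landmarks}
In $O(s^2)$ steps one can mark a set $L$ of at most $5N/s+1$ vertices, which every vertex reaches by following at most $2s$ pointers.
\end{lemma}

\begin{proof}
Recompute $C$ and $S$. Let $C_0$ be the set of vertices of $C$ with no $p$-preimage in $C$, and $C_2$ the set of those with at least two. Let $L_0=C_0\cup C_2\cup S$.

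\lab{Size of $C_0$ and $C_2$} Let $v=p^s(x)$ belong to $C_0$. Since $p(C)\subseteq C$, the vertices $x,\ldots,p^{s-1}(x)$ lie outside $C$. So they are on no cycle, and they are distinct. For each of them, $v$ is the first core vertex that it leads to. Hence $|C_0|\leq N/s$. As $p$ maps $C$ into itself, vertices of $C$ have one preimage in $C$ on average, so $|C_2|\leq|C_0|$.

\lab{Size of $S$} For each vertex of $S$ choose a walk of $s$ pointers ending there. If two such walks shared a vertex, one endpoint would lie at most $s$ pointers after the other. So by Lemma \ref{lem:sieve}(i) the walks are disjoint. Each of them has $s+1$ distinct vertices, or contains the cycle of a basin. By Proposition \ref{prop:merging}, $|S|\leq 2N/s+1$.

\lab{Filling in} Every vertex of $L_0$ sends a token along the pointers, for $2\kappa s$ steps. A token vanishes when it reaches $L_0$. Each vertex of $C\setminus L_0$ has a unique preimage in $C$, and by Lemma \ref{lem:sieve}(ii), following these preimages leads to $L_0$ within $2\kappa s$ moves. So it is visited exactly once. Let $L$ consist of $L_0$, and of the vertices visited at a positive multiple of $s$ steps. To each of the latter we charge the last $s$ vertices visited by its token, so there are at most $N/s$ of them. Altogether $|L|\leq 5N/s+1$. Every vertex reaches $C$ within $s$ pointers, and then $L$ within $s$ more.\qed
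\end{proof}

The program now runs $\Attach(L\setminus K)$, $\lfloor 5n/s\rfloor+1$ times. This takes $O(s^2)$ steps. In a nominal run it ends with $L\subseteq K$.

\section{Audit}\label{sec:audit}

We return to arbitrary runs. All that we rely upon is that the skeleton is valid, and contains the anchors.

\subsection{Counting}

Let $f(v)=q(v)$ for $v\in K\setminus\{\rho\}$, and $f(v)=p(v)$ for $v\in A\setminus K$. Let $B$ be the set of active vertices from which $f$ leads to $\rho$ within $A$. As $f(\rho)$ is undefined, $B$ is a tree directed towards $\rho$. It contains $K$. Vertices do not know whether they belong to $B$. However, what is sent along $f$ can reach $B$ only from $B$. Removing the $f$-edges that leave the stations cuts $B$ into trees $B_z$, one for each station $z$.

\begin{lemma}[Counting in a tree]\label{lem:counting}
Consider a tree directed towards its sink, and $h\geq 1$. In $O(h)$ steps the sink can learn whether the height is at most $h$. If it is, and every vertex $v$ holds an integer $x_v\in[0,\pi]$, then the sink can spell $\sum_v x_v$ in binary, least significant bit first, in $O(h)$ steps per bit. After $k$ bits it can learn, in $O(h)$ more steps, whether the sum is less than $2^k$.
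\end{lemma}

\begin{proof}
Mark all vertices, and repeat $h+1$ times: a vertex keeps its mark only if one of its children is marked. The sink stays marked if and only if the height exceeds $h$.

To produce a bit, define $b_v\in\{0,1\}$ and $x'_v$ from the leaves onwards by
$$x_v+\sum_{u\textrm{ child of }v}b_u=b_v+2x'_v.$$
If every vertex re-evaluates this equation at each step, all values are right after $h+1$ steps. We have $x'_v\leq\pi$. Summing over $v$ gives $\sum_v x_v=b_{\rm sink}+2\sum_v x'_v$. Output $b_{\rm sink}$, replace $x$ by $x'$, and repeat. The sum is less than $2^k$ if and only if all $x_v$ vanish after $k$ repetitions. Those that do not vanish signal this to the sink.\qed
\end{proof}

The run is rejected unless the following hold.
\begin{itemize}
\item[(a)] The tree $B$ has height at most $2s+d$.
\item[(b)] $|B|<2n$.
\item[(c)] Every tree $B_z$ has height at most $2s+M$.
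\item[(d)] Every vertex of $B$ has level less than $2s$.
\end{itemize}
The root checks (a) and (b) by Lemma \ref{lem:counting}, and the stations check (c) likewise. Levels are enumerated by a signal which the anchors send down $T$, and which never enters an anchor: after $i$ steps it marks the active vertices of level $i$. So every vertex can check (d) for itself. Violations of (c) and (d) are reported along $f$, and by (a) those in $B$ reach the root within $2s+d$ steps. All this takes $O((s+d)w)$ steps.

For $0\leq i<2s$ let
\begin{align*}
t_i&=\textrm{the number of edges whose tail is in $B$ and has level $i$,}\\
h_i&=\textrm{the number of edges whose head is in $B$,}\\
&\qquad\textrm{and whose tail is active and has level $i$.}
\end{align*}
By (b) these numbers are less than $2\pi n\leq 2^w$. The last condition for acceptance is:
\begin{itemize}
\item[(e)] $t_i=h_i$ for all $0\leq i<2s$.
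\end{itemize}
Comparing the totals would not do, since a path could leave $B$ at one level and come back at another. Comparing the levels one by one at the root would take of the order of $sd$ steps, which is too long. So the stations will count in parallel, and their results will be added up on the way to the root.

\subsection{Adding}

The stations lie at different distances from the root, so their bits arrive out of step. The trunk serves to realign them.

\begin{lemma}[Adding along the skeleton]\label{lem:adding}
Suppose that the stations $z$ can simultaneously spell non-negative integers $X_z$, least significant bit first, in $\tau\geq 1$ steps per bit, and that $X=\sum_zX_z<2^M$. Then the root can read the $M$ bits of $X$ within $O(M\tau+d)$ steps, at times which do not depend on the $X_z$.
\end{lemma}

\begin{proof}
The computation advances in {\em beats} $0,1,2,\ldots$ A stream carries one bit per beat, and stands for the integer with these binary digits. Delaying a stream by one beat doubles it. A finite automaton can add a bounded number of streams without delay, since the carry is bounded. In each of the first $M$ beats the program pauses for $\tau$ steps, while the stations produce a bit. Later beats take $O(1)$ steps.

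\lab{Skeleton} Put $X_v=0$ if $v$ is not a station. Each $v\in K$ computes the stream $U_v=X_v+2\sum_{q(u)=v}U_u$. Hence
$$U_\rho=\sum_z2^{\delta(z)}X_z.$$

\lab{Trunk} Beforehand, a token has marked the positions of the trunk that are multiples of $M$. Position $j$ computes two streams $I_j$ and $J_j$, with $I_0=J_0=U_\rho$ and
$$I_j=2I_{j-1},\qquad J_j=\begin{cases}4J_{j-1}+I_j&\textrm{if $M$ divides $j$,}\\ 4J_{j-1}&\textrm{otherwise.}\end{cases}$$
Position $\Lambda$ is the root again. It obtains
$$J_\Lambda=\sum_{0\leq k\leq\Lambda/M}4^{\Lambda-kM}\,2^{kM}\,U_\rho=\sum_{0\leq k\leq\Lambda/M}\ \sum_z2^{2\Lambda+\delta(z)-kM}X_z.$$

\lab{Reading} Every $\delta(z)$ is a multiple of $M$. Grouping the terms according to the integer $m=\delta(z)/M-k$ gives
$$J_\Lambda=\sum_m2^{2\Lambda+mM}\,W_m,$$
where each station contributes to $W_m$ at most once. So $W_m\leq X<2^M$, and the $W_m$ occupy disjoint blocks of bits. Since $\delta(z)\leq\Lambda$, every station contributes to $W_0$, i.e. $W_0=X$. Thus the bits of $X$ are those of $J_\Lambda$ at beats $2\Lambda,\ldots,2\Lambda+M-1$. In order to recognize these beats, the root sends the stream $2^M-1$ along the trunk on a third track, with a delay of two beats per edge. As $\Lambda\leq 2d$, it suffices to run $4d+M$ beats.\qed
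\end{proof}

Let $t_{z,i}$ be the part of $t_i$ due to tails in $B_z$, and $h_{z,i}$ the part of $h_i$ due to heads in $B_z$. Once the vertices of level $i$ are marked, each vertex knows its own contribution to both. By (c) and Lemma \ref{lem:counting}, taking the levels in turn, station $z$ can spell
$$X_z=\sum_{i<2s}2^{wi}\,t_{z,i}\qquad\textrm{and}\qquad Y_z=\sum_{i<2s}2^{wi}\,h_{z,i}$$
in $O(M)$ steps per bit. The sums $\sum_zX_z$ and $\sum_zY_z$ have the $t_i$ and the $h_i$ as their digits in base $2^w$, so both are less than $2^M$. We apply Lemma \ref{lem:adding} to the two of them side by side, and the root compares them bit by bit. Provided (a)--(d) hold, this decides (e) in $O(M^2+d)$ steps. The program $P(n,d)$ is now complete.

\subsection{Synchronization}

\begin{theorem}[Census]\label{th:census}
The programs $P(n,d)$ form a census, and $P(n,d)$ has length $O((nd)^{2/3}\log^2n)$.
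\end{theorem}

\begin{proof}
\lab{Soundness} Suppose that (a)--(e) hold. We show by induction on $i<2s$ that every active vertex of level $i$ lies in $B$, together with all of its out-neighbours.

The vertices of level $0$ are the anchors, which lie in $K\subseteq B$. An active vertex of level $i>0$ is an out-neighbour of its parent, which is active and has level $i-1$. So it lies in $B$ by the induction hypothesis. In both cases, $t_i$ therefore counts all edges leaving active vertices of level $i$. Now $h_i$ counts those among them whose head is in $B$. By (e), they all have their head in $B$.

Together with (d), this shows that $B$ is closed under out-neighbours. By strong connectivity $B=V$, hence $A=V$.

\lab{Completeness} In a nominal run $L\subseteq K$. By Lemma \ref{lem:landmarks}, $f$ leads every vertex to $K$ within $2s$ edges. From there on $\delta$ decreases by one at each edge. So a station is reached within $M$ more edges, and the root within $d$. Hence $B=V$, and (a), (b), (c), (e) hold. Condition (d) holds by Lemma \ref{lem:names}.

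\lab{Uniformity} The program is a fixed nest of loops over finitely many instructions. It dictates the bits of one counter, and tests counters for divisibility by $s$ or $M$. All counters have $O(\log n)$ bits, and their bounds are obtained from $n$ and $d$ by elementary arithmetic.

\lab{Length} The anchors, the landmarks and the attachments take $O(s^2)$ steps. The stages take $O(s^2\log s)$. The audit takes $O(M^2+(s+d)w)=O(s^2w^2)$. Finally $s^2=O((nd)^{2/3})$ and $w=O(\log n)$.\qed
\end{proof}

Proposition \ref{prop:reduction} and Theorem \ref{th:census} together give our main result.

\begin{theorem}[Subquadratic firing squad]\label{th:main}
For every degree bound $\pi$ there is a deterministic finite automaton which solves the firing squad problem, on all strongly connected directed networks, in time $(ND)^{2/3}(\log N)^{O(1)}$. In particular it fires within time $N^{4/3}(\log N)^{O(1)}$.
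\end{theorem}

\begin{corollary}[Echo, in-tree, counting]
Within the same time the root can learn that all vertices have been woken up, the network can mark a spanning tree directed towards the root, and the root can spell $N$ in binary.
\end{corollary}

\begin{proof}
Stop the enumeration of programs at the first accepting run. In that run $B=V$. So all vertices are awake, $f$ is the required tree, and the number spelled when checking (b) is $N$.\qed
\end{proof}

\section{Summary and future work}\label{sec:conclusion}

\noindent {\em Summary.} A loop long enough to fire the whole network is available after time $O(D)$. All the remaining time is spent on finding out that it is long enough. For this purpose every vertex must be given a route to the root. We split that work at a scale $s$. Below this scale the vertices work on their own. Each small basin tries new edges until it runs into another, and the basins do not disturb each other, because they search along tried edges only. This costs about $s^2$ steps. Above this scale the root takes over, with about $N/s$ round trips, which also serve to provide short names. This costs about $ND/s$ steps. The two costs balance at $s=(ND)^{1/3}$, and the final count of edges fits within the same budget. The root never learns the graph itself, a task which requires time $\Omega(N\log N)$ \cite{Goldstein}.

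\noindent {\em Future work.} We have shown that neither $N^2$ nor $ND$ is the complexity of the problem, but we have not determined that complexity. A directed ring needs linear time, so the worst-case exponent lies between $1$ and $4/3$. Lowering it with the present method would require both the merging of basins and the counting at the stations to take far fewer than $s^2$ steps. Another question concerns the model. The pointers and the numbers $t_i$ both rely on a vertex knowing which of its out-ports are wired. We do not know whether subquadratic time can be achieved without this knowledge.

\end{document}
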